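\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\ensuremath{\mathbb R}}
\def\one{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures for impulsive semiflows: a short proof]{Invariant probability measures for impulsive semiflows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Impulsive Dynamical System, Invariant Measure, Non-wandering Set, Induced Map}
\subjclass[2020]{37A05, 34A37}

\begin{abstract}
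We give a short proof of the theorem of Alves and Carvalho on invariant probability measures for impulsive semiflows on compact metric spaces. Their hypotheses provide a continuous induced map on a compact subset of the phase space, and an invariant measure of that map can be spread along the trajectories. No quotient space is needed. We also recover their continuous model of the dynamics from an explicit metric.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In an impulsive system, a point follows a continuous semiflow until it reaches a set $D$, is moved elsewhere by a map $I$, and resumes its motion from there. The jumps put these systems outside the scope of the Kryloff--Bogoliouboff Theorem, and there may be no invariant probability measure even when the phase space is compact \cite[Example~2.2]{AC14}.

Alves and Carvalho \cite{AC14} found conditions on the non-wandering set under which such a measure exists. Their proof glues each point of $D$ to its image under $I$. They show that the resulting quotient of the non-wandering set is metrizable, and that the semiflow becomes continuous on it, by comparing nearby trajectories according to which one jumps first. They then bring a measure back from the quotient using a theorem on injective images of Borel sets. The gluing construction has remained in use in the subject; see \cite{ACS17,JS19,TP26}. The existence criterion of Afonso, Bonotto and Siqueira \cite{ABS24}, for smooth flows transverse to $D$, is obtained by reduction to the theorem of Alves and Carvalho. We know of no other proof of that theorem in its full generality.

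The proof given here stays in the original space and rests on the following alternative. Either some non-wandering point never meets $D$, and then the time-one map acts continuously on the compact set of all such points; or there is no such point, and then the map from one impulse to the next acts continuously on a compact set. In both cases we have a continuous map with an invariant measure, and one identity between integrals turns this measure into an invariant measure for the semiflow. As each trajectory is observed at its own impulsive times, the order in which nearby trajectories jump plays no role.

The tools are classical. The map from one impulse to the next goes back at least to Kaul \cite{K94}. The formula for the measure is the usual one for a flow built under a function \cite{AK42}. The closest earlier use of it is by Alves and Bahsoun \cite[Section~3]{AB24}, who lift physical measures from a Poincar\'e map to an impulsive Lorenz semiflow. Our contribution is the observation that, through the alternative above, these tools give the general theorem with no additional hypothesis.

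\subsection{Non-wandering sets}
Throughout, as in \cite{AC14}, the phase space is a nonempty compact metric space $(X,d)$. A \emph{semiflow} is a map $\phi:\R^+_0\times X\to X$, $(t,x)\mapsto\phi_t(x)$, possibly discontinuous, such that $\phi_0$ is the identity and $\phi_{t+s}=\phi_t\circ\phi_s$ for $s,t\ge0$.

A point is \emph{wandering} if it has an open neighborhood $U$ with $\phi_t^{-1}(U)\cap U=\emptyset$ for all large $t$. The other points form the \emph{non-wandering set} $\Omega_\phi$, which is therefore compact. Equivalently, $x\in\Omega_\phi$ when there are sequences with
\begin{equation}\label{eq.nw}
x_k\to x,\qquad t_k\to+\infty,\qquad \phi_{t_k}(x_k)\to x.
\end{equation}
The set $\Omega_\phi$ is nonempty. Indeed, given $y\in X$, choose integers $n_k\ge 0$ such that $x_k=\phi_{n_k}(y)$ converges and $t_k=n_{k+1}-n_k\to+\infty$; the limit satisfies \eqref{eq.nw}.

\subsection{Impulsive dynamical systems}
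Let $\varphi$ be a continuous semiflow on $X$, let $D\subset X$ be compact and let $I:D\to X$ be continuous. With $\inf\emptyset=+\infty$, put
$$\tau_1(x)=\inf\{t>0:\varphi_t(x)\in D\},$$
and assume that $\tau_1>0$ everywhere. If $\tau_1(x)$ is finite, then $\varphi_{\tau_1(x)}(x)\in D$, and we write
$$P(x)=I(\varphi_{\tau_1(x)}(x))$$
for the position right after the first jump. The \emph{impulsive times} are given by $\tau_0=0$ and $\tau_{n+1}(x)=\tau_n(x)+\tau_1(P^n(x))$, with $\tau_{n+1}(x)=+\infty$ if $\tau_n(x)=+\infty$. One calls $(X,\varphi,D,I)$ an \emph{impulsive dynamical system} if, in addition, $\tau_n(x)\to+\infty$ for every $x$. Its \emph{impulsive semiflow} is
\begin{equation}\label{eq.phi}
\phi_t(x)=\varphi_{t-\tau_n(x)}(P^n(x)),\qquad\text{for }\tau_n(x)\le t<\tau_{n+1}(x),\quad n\ge0.
\end{equation}
This is the definition used in \cite{AC14}; for the semiflow property, see \cite[Proposition~2.1]{B07}.

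\subsection{Invariant probability measures}
A Borel probability measure $\mu$ on $X$ is \emph{$\phi$-invariant} if $\phi$ is a Borel map and $\mu(\phi_t^{-1}(A))=\mu(A)$ for all Borel sets $A$ and all $t\ge0$. The \emph{support} of $\mu$ is the complement of the union of all open sets of measure zero.

Besides Fubini's Theorem, we use only the Kryloff--Bogoliouboff Theorem for maps \cite{KB37}, \cite[Corollary~6.9.1]{W82}: \emph{a continuous map of a nonempty compact metric space into itself preserves some Borel probability measure.}

\subsection{Statement of results}
From now on, $\phi$ is the semiflow of an impulsive dynamical system $(X,\varphi,D,I)$. Define $\tau_D:\Omega_\phi\to[0,+\infty]$ to be $\tau_1$ on $\Omega_\phi\setminus D$ and $0$ on $\Omega_\phi\cap D$. Our goal is the main theorem of \cite{AC14}, which is Theorem~A there as well.

\begin{maintheorem}[Alves--Carvalho]\label{th.A}
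Suppose that $\tau_D$ is continuous and $I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$. Then:
\begin{enumerate}
\item there exists a $\phi$-invariant probability measure;
\item every $\phi$-invariant probability measure $\mu$ is supported in $\Omega_\phi$ and satisfies $\mu(D)=0$.
\end{enumerate}
\end{maintheorem}

We shall see that the second item holds for every impulsive dynamical system, whereas the proof that $\mu(D)=0$ in \cite{AC14} relies on the continuity of $\tau_D$.

The other two theorems of \cite{AC14}, labelled B and D there, were steps towards Theorem~\ref{th.A}. We need neither of them. Since they have an interest of their own, we give them short proofs too, with an explicit metric in place of the quotient.

\begin{maintheorem}[Alves--Carvalho]\label{th.B}
If $I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$, then each $\phi_t$ maps $\Omega_\phi\setminus D$ into itself.
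\end{maintheorem}

\begin{maintheorem}\label{th.C}
Under the hypotheses of Theorem~\ref{th.A}, let $\psi$ be the restriction of $\phi$ to $Y=\Omega_\phi\setminus D$, and let
$$\rho(x,y)=\int_0^\infty e^{-s}\,d(\phi_s(x),\phi_s(y))\,ds.$$
Then $(Y,\rho)$ is a compact metric space on which $\psi$ is a continuous semiflow. The identity $h:(Y,d)\to(Y,\rho)$ is continuous and has a Borel inverse. Extension by zero is a bijection from the $\psi$-invariant probability measures onto the $\phi$-invariant ones.
\end{maintheorem}

\subsection{Overview}
Section~\ref{se.examples} illustrates the two sides of the alternative. Section~\ref{se.nw} contains the one fact about $\Omega_\phi$ that we need, which also yields Theorem~\ref{th.B}. We find the induced map in Section~\ref{se.induced} and prove Theorem~\ref{th.A} in Section~\ref{se.measures}. Section~\ref{se.model} is a supplement devoted to Theorem~\ref{th.C}.

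\section{Examples}\label{se.examples}

Both systems below satisfy the hypotheses of Theorem~\ref{th.A}. They are not used in the proofs.

\begin{example}[A measure coming from the time-one map]
Let $\varphi$ be the flow of $\theta'=1-\cos\theta$ on $X=\R/2\pi\mathbb Z$, and take $D=\{\pi/2\}$ and $I(\pi/2)=\pi$. Each trajectory jumps at most once and tends to the equilibrium $0$. Here $\Omega_\phi=\{0\}$ and $\tau_D(0)=+\infty$. The map $P$ cannot be iterated, but $\phi_1$ fixes $0$, and the Dirac measure at $0$ is $\phi$-invariant.
\end{example}

\begin{example}[A measure coming from the impulses]
This system is taken from \cite[Example~2.1]{AC14}. On $X=\{z\in\mathbb C:1\le|z|\le2\}$, let $\varphi_t(z)=e^{it}z$, $D=[1,2]$ and $I(u)=-(1+u)/2$. After its first jump a trajectory stays in the lower half of $X$, and each jump halves $|z|-1$. Hence
$$\Omega_\phi=\{e^{i\theta}:\pi\le\theta\le2\pi\},\qquad \tau_D(e^{i\theta})=2\pi-\theta.$$
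The map $P$ preserves $I(\Omega_\phi\cap D)=\{-1\}$. Spreading the Dirac measure at $-1$ over the time interval $[0,\pi)$ gives normalized arc length on $\Omega_\phi$, which is $\phi$-invariant.
\end{example}

\section{Dynamics on the non-wandering set}\label{se.nw}

The next statement is \cite[Lemma~3.2]{AC14}. We prove it by the same idea, written with sequences.

\begin{lemma}\label{le.arc}
If $x\in\Omega_\phi\setminus D$, then $\varphi_t(x)\in\Omega_\phi$ for every real $t$ with $0\le t\le\tau_1(x)$.
\end{lemma}

\begin{proof}
As $\Omega_\phi$ is closed, we may assume $t<\tau_1(x)$. The compact arc $\{\varphi_s(x):0\le s\le t\}$ misses the closed set $D$, and hence so do the corresponding arcs of nearby points. Thus $\phi_t=\varphi_t$ near $x$. Take $x_k$ and $t_k$ as in \eqref{eq.nw}. Then both $y_k=\phi_t(x_k)$ and $\phi_{t_k}(y_k)=\phi_t(\phi_{t_k}(x_k))$ converge to $\varphi_t(x)$, so this point is non-wandering.
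\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.B}]
Let $x\in\Omega_\phi\setminus D$. By Lemma~\ref{le.arc}, $\varphi_t(x)\in\Omega_\phi\setminus D$ for $t<\tau_1(x)$, and $P(x)\in I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$ if $\tau_1(x)$ is finite. Iterate this and apply \eqref{eq.phi}.
\end{proof}

\section{Induced dynamics}\label{se.induced}

This is the only step in the proof of Theorem~\ref{th.A} that uses its hypotheses.

\begin{proposition}\label{pr.induced}
Suppose that $\tau_D$ is continuous and $I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$. Then there are a nonempty compact set $K\subset X$ and a continuous function $r:K\to(0,+\infty)$ such that
$$F(x)=\phi_{r(x)}(x)$$
defines a continuous map from $K$ into $K$.
\end{proposition}

\begin{proof}
Consider the compact set $E=\{x\in\Omega_\phi:\tau_D(x)=+\infty\}$, which is disjoint from $D$.

\medskip
\noindent\textbf{Case 1}. $E\neq\emptyset$.
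\smallskip

\noindent Take $K=E$ and $r=1$. Then $F=\varphi_1|_E$ is continuous. For $x\in E$, the point $\varphi_1(x)$ is in $\Omega_\phi$ by Lemma~\ref{le.arc}, and its $\varphi$-trajectory misses $D$. So $F(x)\in E$.

\medskip
\noindent\textbf{Case 2}. $E=\emptyset$.
\smallskip

\noindent Now $\tau_1$ is finite and continuous on $\Omega_\phi\setminus D$. By Lemma~\ref{le.arc}, the continuous map $x\mapsto\varphi_{\tau_1(x)}(x)$ sends $\Omega_\phi\setminus D$ into $\Omega_\phi\cap D$. As $\Omega_\phi\ne\emptyset$, this forces $\Omega_\phi\cap D\neq\emptyset$. Take the nonempty compact set $K=I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$ and $r=\tau_1|_K$. Then $F(x)=I(\varphi_{\tau_1(x)}(x))$ is continuous and takes its values in $K$.
\end{proof}

\begin{remark}
The continuity of $\tau_D$ was used only to know that $E$ is closed and, if $E$ is empty, that $\tau_1$ is continuous on $I(\Omega_\phi\cap D)$. These two properties may therefore replace it in Theorem~\ref{th.A}.
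\end{remark}

\section{Invariant probability measures}\label{se.measures}

We first make the routine check of measurability; compare \cite[Proposition~5.1]{AC14}.

\begin{lemma}\label{le.borel}
The map $\phi:\R_0^+\times X\to X$ is Borel.
\end{lemma}

\begin{proof}
The set $\{\tau_1\le t\}$ is the union, over $k\ge1$, of the closed sets
$$\{x\in X:\varphi_s(x)\in D\text{ for some }s\in[1/k,t]\}.$$
So $\tau_1$ is Borel, and hence so are $P$ and all $\tau_n$. Thus \eqref{eq.phi} defines $\phi$ by Borel formulas on countably many Borel sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.A}]
(1) Take $K$, $r$ and $F$ from Proposition~\ref{pr.induced}. By the Kryloff--Bogoliouboff Theorem, $F$ preserves a probability measure $\nu$ on $K$. The formula
$$m(A)=\int_K\int_0^{r(x)}\one_A(\phi_s(x))\,ds\,d\nu(x)$$
defines a Borel measure on $X$ with total mass $\int_K r\,d\nu\in(0,+\infty)$. Fix a Borel set $A$ and $t\ge0$, and consider the bounded Borel function $g(x)=\int_0^t\one_A(\phi_s(x))\,ds$. For $x\in K$, split the integral of $\one_A(\phi_s(x))$ over $[0,t+r(x)]$ in two ways, at $s=t$ and at $s=r(x)$:
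$$g(x)+\int_0^{r(x)}\one_A(\phi_t(\phi_s(x)))\,ds=\int_0^{r(x)}\one_A(\phi_s(x))\,ds+g(F(x)).$$
Integrate with respect to $\nu$. Since $\int_K g\,d\nu=\int_K g\circ F\,d\nu$, we are left with $m(\phi_t^{-1}(A))=m(A)$. Hence $m/m(X)$ is a $\phi$-invariant probability measure.

\smallskip
(2) Let $\mu$ be any $\phi$-invariant probability measure. By \eqref{eq.phi}, the point $\phi_t(x)$ can lie in $D$ only at the countably many times $t=\tau_n(x)$, $n\ge0$. Invariance and Fubini's Theorem give
$$\mu(D)=\int_0^1\mu(\phi_t^{-1}(D))\,dt=\int_X\int_0^1\one_D(\phi_t(x))\,dt\,d\mu(x)=0.$$
For the support we use Poincar\'e's recurrence argument, as in \cite[Lemma~3.1]{AC14}. If $x\notin\Omega_\phi$, choose an open set $U\ni x$ and $T>0$ such that $\phi_t^{-1}(U)\cap U=\emptyset$ for $t\ge T$. The sets $\phi_{nT}^{-1}(U)$, $n\ge0$, are pairwise disjoint and all have measure $\mu(U)$. So $\mu(U)=0$, and $x$ is not in the support of $\mu$.
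\end{proof}

\section{A continuous model}\label{se.model}

It remains to prove the supplementary Theorem~\ref{th.C}. Averaging along trajectories in order to gain continuity is an old device in the theory of measurable flows; see \cite{AK42}. It works here because the metric $\rho$ hardly notices a small change in the time of a jump.

\begin{lemma}\label{le.rho}
Assume the hypotheses of Theorem~\ref{th.A}, and let $x_k\in Y$ converge to $x\in\Omega_\phi$ in the metric $d$. Then $\rho(x_k,x)\to0$ if $x\notin D$, and $\rho(x_k,I(x))\to0$ if $x\in D$.
\end{lemma}

\begin{proof}
Limits of points in this proof refer to $d$. The function $\tau_1$ is continuous on $Y$. So $Y\cap\{\tau_1<+\infty\}$ is open in $Y$ and, by Theorem~\ref{th.B}, $P$ maps it continuously into $Y$.

Let $x\notin D$ and $\tau_n(x)<s<\tau_{n+1}(x)$. By induction on $j\le n$, the point $P^j(x_k)$ is defined for large $k$, and we have $P^j(x_k)\to P^j(x)$ and $\tau_{j+1}(x_k)\to\tau_{j+1}(x)$. It follows from \eqref{eq.phi} that
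\begin{equation}\label{eq.conv}
\phi_{s_k}(x_k)\to\phi_s(x)\quad\text{whenever }s_k\to s.
\end{equation}
In particular, $\phi_s(x_k)\to\phi_s(x)$ for all but countably many $s>0$.

If $x\in D$, then $\tau_1(x_k)\to\tau_D(x)=0$, and so $P(x_k)\to I(x)\in Y$. Applying \eqref{eq.conv} to the sequence $P(x_k)$, we get
$$\phi_s(x_k)=\phi_{s-\tau_1(x_k)}(P(x_k))\to\phi_s(I(x))$$
for all but countably many $s>0$. In both cases we conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.C}]
By \eqref{eq.phi}, each trajectory is right continuous and has at most countably many discontinuities. The first property shows that the pseudometric $\rho$ is a metric. The second shows, by dominated convergence, that $t\mapsto\psi_t(x)$ is $\rho$-continuous. A change of variable gives $\rho(\psi_t(x),\psi_t(y))\le e^t\rho(x,y)$, so $\psi$ is jointly continuous.

Lemma~\ref{le.rho} shows that $h$ is continuous. Since $\Omega_\phi$ is compact and $I(\Omega_\phi\cap D)\subset Y$, it also shows that $(Y,\rho)$ is sequentially compact. For each $p\in Y$, right continuity gives
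$$d(x,p)=\lim_{n\to\infty}n\int_0^{1/n}d(\phi_s(x),p)\,ds,$$
which is a pointwise limit of $\rho$-Lipschitz functions of $x$. Hence the $d$-balls of $Y$ are $\rho$-Borel. As $(Y,d)$ is separable, $h^{-1}$ is Borel.

Finally, the Borel set $Y$ has full measure for every $\phi$-invariant probability measure, by Theorem~\ref{th.A}, and $\psi_t^{-1}(A\cap Y)=\phi_t^{-1}(A)\cap Y$ for every $A\subset X$, by Theorem~\ref{th.B}. So restriction to $Y$ and extension by zero are mutually inverse maps between the two sets of invariant probability measures.
\end{proof}

\end{document}
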